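# Higher FKG inequalities in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sahi conjectured a hierarchy of inequalities $E_n\ge0$ extending the FKG inequality to $n$ monotone functions. Lieb and Sahi proved it in dimension two. We prove three results that hold for every FKG measure, in every dimension. First, the three-function conjecture holds for arbitrary monotone functions up to a factor $4$. Second, it holds exactly for three events one of which is contained in the union of the other two. Third, the whole hierarchy holds for the monotone functions of any sunflower of increasing events. The last result includes a higher-order strengthening of Gladkov's strong FKG inequality. The full conjecture is not proved here.

## 1. Introduction

An *FKG measure* is a probability measure $\mu$ on a finite distributive lattice $\Lambda$ such that $\mu(x\vee y)\mu(x\wedge y)\ge\mu(x)\mu(y)$ for all $x,y$. The FKG inequality [3] says that increasing functions then have nonnegative covariance. Sahi [9] defined

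$$E_n(f_1,\dots,f_n)=\sum_{\sigma\in S_n}(-1)^{\mathrm{cyc}(\sigma)-1}\prod_{c\text{ a cycle of }\sigma}\mathbb E\prod_{i\in c}f_i$$

and conjectured that $E_n\ge 0$ for all nonnegative increasing $f_1,\dots,f_n$. The case $n=2$ is the FKG inequality. The case $n=3$ can be written

$$\operatorname{Cov}(f,gh)+\operatorname{Cov}(g,fh)+\operatorname{Cov}(h,fg)\ \ge\ \mathbb E[fgh]-\mathbb Ef\,\mathbb Eg\,\mathbb Eh. \tag{1}$$

For increasing events, writing $AB=A\cap B$, it can also be written

$$\operatorname{Cov}(A,BC)+\operatorname{Cov}(C,AB)\ \ge\ \mu(B)\operatorname{Cov}(A,C). \tag{2}$$

In both forms, the left side minus the right side is $E_3$.

### Previous results

Richards [8] stated the cases $n=3,4,5$, but his proofs have gaps (see [6, 7]). Sahi [9] proved the conjecture on $\{0,1\}^2$, and for a subclass of increasing functions under product measures. Lieb and Sahi [7] proved it for Lebesgue measure in two cases: arbitrary monotone functions on $[0,1]^2$, and monotone functions on $[0,1]^d$ whose level sets are boxes.

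For arbitrary events in arbitrary dimension, Kahn [6] proved a qualitative consequence of (2): if the left side is zero, so is the right side. He remarks that the case $n=3$ may well contain the full difficulty of the problem. To my knowledge, (1) was not known with any positive dimension-free constant on its right side.

Call $\Lambda=K\sqcup W_1\sqcup\dots\sqcup W_m\sqcup O$ a *sunflower partition* if $K$ and all the sets $K\cup W_i$ are increasing. Parts may be empty, and the $W_i$ are called *petals*. Put $k=\mu(K)$, $o=\mu(O)$ and $w_i=\mu(W_i)$, and let $e_j$ be the $j$th elementary symmetric polynomial in the $w_i$. Gladkov [4] proved the *strong FKG inequality*

$$ko\ge e_2. \tag{3}$$

### New results

Throughout, $\mu$ is an FKG measure, or Lebesgue measure on $[0,1]^d$ for any $d$.

**Theorem 1.** *Let $f_1,\dots,f_n$ be nonnegative and increasing, with $n\ge2$. Put $\tau=\mathbb E\prod_i f_i$, $\pi=\prod_i\mathbb Ef_i$ and $\kappa=1+\binom n2$. Then*

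$$\sum_{i=1}^n \mathbb Ef_i\cdot\mathbb E\prod_{j\ne i}f_j\ \le\ (n-1)\tau+\tau^{1-1/\kappa}\pi^{1/\kappa}. \tag{4}$$

*In particular, for all nonnegative increasing $f,g,h$,*

$$\operatorname{Cov}(f,gh)+\operatorname{Cov}(g,fh)+\operatorname{Cov}(h,fg)\ \ge\ \tfrac14\big(\mathbb E[fgh]-\mathbb Ef\,\mathbb Eg\,\mathbb Eh\big). \tag{5}$$

For $n=3$, the FKG inequality bounds the left side of (4) by $3\tau$, and Sahi's conjecture bounds it by $2\tau+\pi$. Theorem 1 gives $2\tau+\tau^{3/4}\pi^{1/4}$, which is asymptotic to the conjectured bound as $\pi/\tau\to0$.

The coefficient $2$ is optimal. Take $x\vee y$, $y\vee z$, $x\vee z$ for independent Bernoulli$(p)$ bits and let $p\to0$. Then $\tau\sim3p^2$ and $\pi\sim8p^3$, while the left side of (4) is asymptotic to $6p^2$.

**Theorem 2.** *For all increasing events $A,B,C$,*

$$\operatorname{Cov}(A,BC)+\operatorname{Cov}(C,AB)\ \ge\ \mu\big(B\cap(A\cup C)\big)\operatorname{Cov}(A,C). \tag{6}$$

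*In particular, $E_3(A,B,C)\ge0$ whenever one of the three events is contained in the union of the other two.*

This is a dimension-free quantitative form of Kahn's theorem. Equality holds, for example, when $A$ and $C$ are independent and $B\supseteq A\cup C$.

Write $(x)_r=x(x+1)\cdots(x+r-1)$, with $(x)_0=1$.

**Theorem 3.** *Let $K,W_1,\dots,W_m,O$ be a sunflower partition.*

*(a) With $\theta=\min(k,o)$,*

$$ko\ \ge\ \sum_{j\ge2}\frac{e_j}{(1+\theta)_{j-2}}\ =\ e_2+\frac{e_3}{1+\theta}+\frac{e_4}{(1+\theta)(2+\theta)}+\cdots. \tag{7}$$

*(b) For every $n$, we have $E_n(f_1,\dots,f_n)\ge0$ whenever each $f_r$ is constant on the parts and $0\le f_r(O)\le f_r(W_i)\le f_r(K)$ for all $i$.*

The cubic term in (7) is asymptotically sharp. Take three independent Bernoulli$(p)$ bits. Let $O$ be the event that none is $1$, let $W_i$ be the event that only the $i$th is $1$, and let $K$ be the rest. Then $ko-e_2=e_3/o$, and as $p\to0$ we have $o\to1$ and $\theta\to0$.

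**Application to percolation.** Consider Bernoulli percolation, or the random-cluster model with $q\ge1$, on any finite graph. The five connectivity patterns of three vertices form a sunflower partition. So Sahi's conjecture holds, for all $n$, for the nonnegative increasing functions of this pattern. Also, if $u,v,w$ are the probabilities of the patterns $12|3$, $13|2$ and $23|1$, then

$$\mathbb P(123)\,\mathbb P(1|2|3)\ \ge\ uv+uw+vw+\frac{uvw}{1+\min\{\mathbb P(123),\mathbb P(1|2|3)\}}.$$

Without the last term this is Gladkov's percolation inequality [4].

**Positive association does not suffice.** The set of fixed points of a uniform permutation of $\{1,2,3\}$ is positively associated [2]. Following Kahn [6], consider the three events "$i$ or $j$ is fixed". Each has probability $1/2$, each pair has probability $1/3$, and all three hold with probability $1/6$. This measure violates the conclusions of all three theorems.

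### Methods

Theorem 1 uses Knothe–Rosenblatt triangular maps. Triangular couplings were used to prove the four functions theorem by Gozlan, Roberto, Samson and Tetali [5]. Here we apply several such maps to the same point and exchange their one-dimensional components.

Theorems 2 and 3 use a linear model in which covariances are dimensions of vector spaces. The use of subspaces with prescribed supports was suggested by the proof of Chvátal's conjecture by Chang, Liu and Liu [1].

## 2. Reduction to the uniform cube

Every FKG measure on a Boolean cube is the image, under an increasing map, of finitely many independent Bernoulli variables ([6, footnote 1]; [4, Proposition 3.1]). This also covers a finite distributive lattice: embed it as a sublattice of a cube and extend $\mu$ by zero.

Each Bernoulli variable is a limit in law of increasing Boolean functions of fair bits. Hence $\mu$ is a limit of increasing images of uniform measures on cubes. For Lebesgue measure, truncate the binary expansions of the coordinates and use the fact that monotone functions are continuous almost everywhere.

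Our hypotheses are preserved by pulling back along increasing maps, and our conclusions pass to limits. **From now on, $\mu$ is the uniform measure on $\Omega=\{0,1\}^d$.** We identify points of $\Omega$ with subsets of $[d]$.

## 3. Proof of Theorem 1

### Triangular maps

Let $\lambda$ be Lebesgue measure on $[0,1)^d$. To a point $x\in[0,1)^d$ attach the bits $\beta_r=\mathbf 1[x_r\ge\frac12]$. Through these bits we regard events in $\Omega$ as subsets of $[0,1)^d$. Increasing events remain increasing and keep their measures.

For $p\in[\frac12,1]$, let $\delta_p$ be the probability density on $[0,1)$ equal to $2(1-p)$ on $[0,\frac12)$ and to $2p$ on $[\frac12,1)$. Its distribution function is

$$F_p(x)=\begin{cases}2(1-p)x,&x<\frac12,\\ 1-2p(1-x),&x\ge\frac12.\end{cases}$$

Note that $F_p(x)$ is nonincreasing in $p$, that $F_{1/2}(x)=x$, and that $\delta_{1/2}=1$.

A *rule* $\mathbf p$ assigns a number $p_r=p_r(\beta_1,\dots,\beta_{r-1})\in[\frac12,1]$ to each $r\in[d]$ and each string of $r-1$ bits. Put

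$$D_{\mathbf p}(x)=\prod_{r=1}^d\delta_{p_r}(x_r),\qquad \Phi_{\mathbf p}(x)=\big(F_{p_r}(x_r)\big)_{r=1}^d,$$

where each $p_r$ is evaluated at the bits of $x$.

Under the probability density $D_{\mathbf p}$, the conditional distribution function of $x_r$ given $x_1,\dots,x_{r-1}$ is the continuous function $F_{p_r}$. So the coordinates of $\Phi_{\mathbf p}(x)$ are independent and uniform. That is, for every Borel set $R$,

$$\int D_{\mathbf p}(x)\,\mathbf 1[\Phi_{\mathbf p}(x)\in R]\,dx=\lambda(R). \tag{8}$$

The monotonicity of $F_p$ in $p$ gives

$$\mathbf p\le\mathbf p'\quad\Longrightarrow\quad \Phi_{\mathbf p'}(x)\le\Phi_{\mathbf p}(x)\le x. \tag{9}$$

### Events

Suppose first that $f_i=\mathbf 1_{A_i}$. If some $A_i$ is empty, then (4) is trivial, so assume $a_i=\mu(A_i)>0$ for all $i$. Put

$$T=\bigcap_iA_i,\qquad B_i=\bigcap_{j\ne i}A_j.$$

Then $B_i\cap B_j=T$ for $i\ne j$.

Define a rule $\mathbf p^i$ by

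$$p^i_r=\mu(\beta_r=1\mid A_i,\ \beta_1,\dots,\beta_{r-1}),$$

taking the value $\frac12$ when the conditioning event is empty. Since $A_i$ is increasing, $p^i_r\ge\frac12$. By the chain rule, $D_{\mathbf p^i}=\mathbf 1_{A_i}/a_i$. Let

$$U_i=\{x\in A_i:\Phi_{\mathbf p^i}(x)\in B_i\},\qquad G=\bigcap_iU_i.$$

By (8), $\lambda(U_i)=a_i\mu(B_i)$. By (9), $U_i\subseteq T$. The union bound inside $T$ therefore gives

$$\sum_ia_i\mu(B_i)\le(n-1)\tau+\lambda(G). \tag{10}$$

To bound $\lambda(G)$, we build $\kappa$ new rules. For each $r$ and each string of $r-1$ bits, choose an index $\ell$ that maximizes $p^\ell_r$. Set $p^0_r=p^\ell_r$, and for $i<j$ set

$$p^{ij}_r=\begin{cases}\min(p^i_r,p^j_r),&\ell\in\{i,j\},\\ \frac12,&\text{otherwise.}\end{cases}$$

The $\kappa$ numbers $p^0_r$ and $p^{ij}_r$ consist of $p^1_r,\dots,p^n_r$ together with some copies of $\frac12$. Hence

$$D_{\mathbf p^0}\prod_{i<j}D_{\mathbf p^{ij}}=\prod_iD_{\mathbf p^i}=\frac1\pi\qquad\text{on }T. \tag{11}$$

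We have $\mathbf p^{ij}\le\mathbf p^i$ and $\mathbf p^{ij}\le\mathbf p^j$. So for $x\in G$, (9) shows that $\Phi_{\mathbf p^{ij}}(x)$ lies above a point of $B_i$ and above a point of $B_j$. It therefore lies in $B_i\cap B_j=T$. By (8),

$$\int_GD_{\mathbf p^{ij}}\le\tau.$$

Also $\int_GD_{\mathbf p^0}\le1$. Now (11) and Hölder's inequality with $\kappa$ factors give

$$\lambda(G)\,\pi^{-1/\kappa}=\int_G\Big(D_{\mathbf p^0}\prod_{i<j}D_{\mathbf p^{ij}}\Big)^{1/\kappa}\le\tau^{(\kappa-1)/\kappa}.$$

Together with (10), this proves (4) for events.

### Functions

For $s\in[0,\infty)^n$, apply (4) to the events $\{f_i>s_i\}$, and call the corresponding quantities $\tau_s$ and $\pi_s$. Integrate over $s$. We have $\int\tau_s\,ds=\tau$ and $\int\pi_s\,ds=\pi$, so Hölder's inequality gives

$$\int\tau_s^{1-1/\kappa}\pi_s^{1/\kappa}\,ds\le\tau^{1-1/\kappa}\pi^{1/\kappa}.$$

The other terms of (4) are multilinear, so (4) follows.

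For $n=3$ we have $\kappa=4$, and (5) follows from $\tau^{3/4}\pi^{1/4}\le\frac34\tau+\frac14\pi$. ∎

## 4. A linear model for correlations

Let $V$ be the space of real functions on $\Omega^3$. **All dimensions and ranks are divided by $8^d$**, so that $\dim V=1$.

We say that the point $(x,y,z)\in\Omega^3$ lies in *row* $x$ and *column* $y$. For $R\subseteq\Omega\times\Omega$, "on $R$" means at all points $(x,y,z)$ with $(x,y)\in R$. Let $V[R]$ be the space of functions supported on $R$. Thus $\dim V[A\times B]=\mu(A)\mu(B)$.

We have $V=L^{\otimes d}$, where $L$ is the space of functions on $\{0,1\}^3$. Let $v_{str}$, for $s,t,r\in\{0,1\}$, be the standard basis of $L$. Let $F\subset L$ be spanned by

$$b_{001}=v_{001}+v_{100}+v_{010},\qquad b_{101}=v_{101}+v_{110},\qquad b_{011}=v_{011}+v_{110},\qquad b_{111}=v_{111}.$$

For a subspace $M\subseteq L$ and an increasing event $A$, define

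$$M\langle A\rangle=\sum_{z\in A}\ \bigotimes_{i=1}^d\begin{cases}M,&i\in z,\\ L,&i\notin z.\end{cases}$$

Suppose $M$ is spanned by part of a basis of $L$. Since $A$ is increasing, $M\langle A\rangle$ is then spanned by those product basis vectors for which the set of factors lying in $M$ belongs to $A$.

Let $G_1$ and $G_2$ be the subspaces of $L$ of functions supported on $s=1$ and on $t=1$, respectively. Then $G_1\langle A\rangle=V[A\times\Omega]$ and $G_2\langle A\rangle=V[\Omega\times A]$. Put

$$I_A=F\langle A\rangle.$$

The construction is symmetric under exchanging rows and columns.

**Lemma 4.** *Let $A,B,C$ be increasing events.*

1. *$I_A\cap I_B=I_{AB}$, and $\dim\big(I_B\cap V[A\times C]\big)=\mu(A)\mu(B)\mu(C)$.*
2. *For each $\varphi\in V$ there is a unique $\rho_A\varphi\in I_A$ that agrees with $\varphi$ on the rows in $A$. Likewise there is a unique $\gamma_A\varphi\in I_A$ that agrees with $\varphi$ on the columns in $A$.*
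3. *Both $\rho_A$ and $\gamma_A$ map $I_B$ into $I_{AB}$. If $\varphi$ vanishes on the rows in $B$, so does $\rho_A\varphi$. If $\varphi$ is supported on the columns in $C$, so is $\rho_A\varphi$.*
4. *Let $D\subseteq\Omega$ be arbitrary, and let $\mathcal X$ consist of the elements of $I_B$ that vanish on the rows in $D$. Then $\dim\big(\mathcal X\cap V[\Omega\times C]\big)=\mu(C)\dim\mathcal X$.*

*Proof.* (1) Put $b_{st0}=v_{st0}$. The eight vectors $b_{str}$ form a basis of $L$. Those with $s=1$ span $G_1$, those with $t=1$ span $G_2$, and those with $r=1$ span $F$. In the product basis $b_{xyz}$, the space $I_B$ is therefore spanned by the vectors with $z\in B$. The space $V[A\times C]$ is spanned by those with $x\in A$ and $y\in C$. Both assertions follow.

(2) Let $H\subset L$ consist of the functions supported on $s=0$. The restrictions of the four spanning vectors of $F$ to $s=1$ are $v_{100}$, $v_{101}+v_{110}$, $v_{110}$ and $v_{111}$. These are independent, so $L=F\oplus H$. Hence

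$$V=\bigoplus_{z\in\Omega}V_z,$$

where $V_z$ has the factor $F$ at positions in $z$ and the factor $H$ elsewhere. We have $I_A=\bigoplus_{z\in A}V_z$.

The complement of $A$ is decreasing. So the functions vanishing on the rows in $A$ form the space

$$\sum_{z\notin A}\ \bigotimes_{i=1}^d\begin{cases}L,&i\in z,\\ H,&i\notin z\end{cases}\ =\ \bigoplus_{z\notin A}V_z.$$

This space is complementary to $I_A$. Thus $\rho_A$ exists, is unique, and is the coordinate projection onto the summands with $z\in A$. The statement for $\gamma_A$ follows by symmetry.

(3) The first two assertions follow from the description of $\rho_A$ as a coordinate projection, and from symmetry. For the third, restriction to the rows in $A$ maps $I_A\cap V[\Omega\times C]$ injectively into $V[A\times C]$. By (1) these spaces have equal dimension, so the map is onto. Uniqueness in (2) gives the assertion.

(4) Use a third basis of $L$:

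$$c_{001}=v_{001}+v_{010},\qquad c_{101}=v_{101}+v_{110},\qquad c_{str}=v_{str}\ \text{ otherwise}.$$

It has the following properties.

- Each $c_{str}$ is supported on points with first coordinate $s$.
- The vectors $c_{s1r}$ span $G_2$.
- $F$ is spanned by $c_{0t1}+c_{1t0}$ and $c_{1t1}$, for $t=0,1$.

Identify $V$ with $\mathbb R^{\Omega^2}\otimes\mathbb R^\Omega$ by sending $c_{xyz}$ to the tensor product of the standard basis vectors indexed by $(x,z)$ and by $y$.

By the first and third properties, both $I_B$ and the space of functions vanishing on the rows in $D$ have the form $M\otimes\mathbb R^\Omega$. Hence so does their intersection $\mathcal X$. By the second property, $V[\Omega\times C]=G_2\langle C\rangle=\mathbb R^{\Omega^2}\otimes\mathbb R^C$. The formula follows. ∎

For increasing $A$ and $B$, define

$$\mathcal Z(A,B)=\{\varphi\in I_{AB}:\varphi=0\text{ on }A\times B\}.$$

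For any $\varphi\in V$, the function $\rho_A\gamma_B\varphi$ lies in $I_{AB}$ and agrees with $\varphi$ on $A\times B$. So restriction $I_{AB}\to V[A\times B]$ is onto, and

$$\dim\mathcal Z(A,B)=\operatorname{Cov}(A,B). \tag{12}$$

## 5. Proof of Theorem 2

Assume first that $B\subseteq A\cup C$. Since $E_3$ is symmetric, the inequality $E_3(A,B,C)\ge0$ is the same as

$$\operatorname{Cov}(AC,B)+\operatorname{Cov}(A,BC)\ge\mu(C)\operatorname{Cov}(A,B). \tag{13}$$

Let $\mathcal N$ consist of the elements of $\mathcal Z(A,B)$ that vanish on the rows in $C$ and on the columns in $C$. We bound $\dim\mathcal N$ from both sides.

**Lower bound.** By Lemma 4, the map $\varphi\mapsto(\rho_C\varphi,\gamma_C\varphi)$ sends $\mathcal Z(A,B)$ into $\mathcal Z(AC,B)\oplus\mathcal Z(A,BC)$. Its kernel is $\mathcal N$. By (12),

$$\dim\mathcal N\ge\operatorname{Cov}(A,B)-\operatorname{Cov}(AC,B)-\operatorname{Cov}(A,BC). \tag{14}$$

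**Upper bound.** Let $\mathcal J$ consist of the elements of $I_B$ that vanish on the rows in $B\setminus A$, and let $\mathcal J_C=\mathcal J\cap V[\Omega\times C]$. Lemma 4(2) and 4(4) give

$$\dim\mathcal J=\mu(AB),\qquad\dim\mathcal J_C=\mu(AB)\mu(C).$$

Let $P$ be the linear map that sets a function equal to zero on the rows in $A$ and leaves it unchanged elsewhere. The kernel of $P$ on $\mathcal J$ is $I_B\cap V[A\times\Omega]$. Its kernel on $\mathcal J_C$ is $I_B\cap V[A\times C]$. By Lemma 4(1),

$$\dim P\mathcal J=\operatorname{Cov}(A,B),\qquad\dim P\mathcal J_C=\mu(C)\operatorname{Cov}(A,B).$$

Since $B\setminus A\subseteq C$, we have $\mathcal N\subseteq\mathcal J$. This is the only use of the assumption $B\subseteq A\cup C$.

The map $P$ is injective on $\mathcal N$. Indeed, suppose $\varphi\in\mathcal N$ and $P\varphi=0$. Then $\varphi$ is supported on the rows in $A$ and vanishes on $A\times B$. So it vanishes on all the columns in $B$. As $\varphi\in I_B$, Lemma 4(2) gives $\varphi=0$.

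The elements of $P\mathcal N$ vanish on the columns in $C$, while those of $P\mathcal J_C$ are supported on these columns. So these two subspaces of $P\mathcal J$ meet only in $0$, and

$$\dim\mathcal N+\mu(C)\operatorname{Cov}(A,B)\le\operatorname{Cov}(A,B). \tag{15}$$

Inequalities (14) and (15) prove (13), and hence (2), when $B\subseteq A\cup C$.

For general $B$, apply (2) to $B'=B\cap(A\cup C)$. Since $AB'=AB$ and $B'C=BC$, this gives (6). ∎

## 6. Proof of Theorem 3

For $S\subseteq[m]$, put $S^c=[m]\setminus S$ and $A_S=K\cup\bigcup_{i\in S}W_i$. Each $A_S$ is increasing. Abbreviate $A_{\{i\}}$ to $A_i$, and $A_{[m]\setminus\{i\}}$ to $A_{-i}$.

Let $e_j(S)$ be the $j$th elementary symmetric polynomial in $(w_i)_{i\in S}$, and put

$$g(S)=k^2+k\,e_1(S)+e_2(S).$$

Let $\mathcal X(S)$ consist of the elements of $I_K$ that vanish on the rows in $W_j$ for every $j\notin S$. Put $\xi(S)=\dim\mathcal X(S)$. In particular, $\xi([m])=k$.

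### 6.1. Two dimension counts

**Lemma 5.** *Let $S\subseteq[m]$, and for $i\in S$ put $S_i=S^c\cup\{j\in S:j<i\}$. Then*

$$\xi(S)\ge g(S), \tag{16}$$

$$\xi(S)\ge g(S)-k^2+k\,\xi(S^c)+\sum_{i\in S}w_i\,\xi(S_i). \tag{17}$$

*Proof.* Let $\mathcal T$ consist of the elements of $I_K$ that vanish on the *columns* in $W_j$ for every $j\notin S$. By symmetry, $\dim\mathcal T=\xi(S)$.

We use the following triangularity principle. Suppose we have a list of subspaces of $\mathcal T$, each with a *test region* in $\Omega\times\Omega$, and each subspace vanishes on all later test regions. Then $\dim\mathcal T$ is at least the sum of the ranks of the restrictions of the subspaces to their own test regions.

*The spaces $\mathcal Y_i$.* For $i\in S$, take the test region

$$R_i=W_i\times A_{\{j\in S:\,j>i\}},$$

and let $\mathcal Y_i=\gamma_{A_{-i}}\rho_{A_i}V[R_i]$.

Let $\varphi\in V[R_i]$, and put $\psi=\rho_{A_i}\varphi$ and $\chi=\gamma_{A_{-i}}\psi$. By Lemma 4, the function $\psi$ agrees with $\varphi$ on $R_i$, vanishes on the rows in $A_{-i}$, and is supported on the columns in $A_{\{j\in S:\,j>i\}}$. The function $\chi$ lies in $I_{A_i\cap A_{-i}}=I_K$ and agrees with $\psi$ on the columns in $A_{-i}$. Consequently:

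- $\mathcal Y_i\subseteq\mathcal T$;
- $\mathcal Y_i$ vanishes on $A_{-i}\times A_{-i}$;
- restriction maps $\mathcal Y_i$ onto $V[R_i]$.

The ranks of the spaces $\mathcal Y_i$ on their test regions therefore add up to

$$\sum_{i\in S}w_i\Big(k+\sum_{j\in S,\,j>i}w_j\Big)=g(S)-k^2.$$

*Proof of (16).* List the $\mathcal Y_i$ in increasing order of $i$, followed by $I_K\cap V[\Omega\times K]$ with test region $K\times K$. Every test region after $R_i$ lies in $A_{-i}\times A_{-i}$, so the list is triangular. The last space has rank $k^2$ on its test region, by Lemma 4(1) and 4(2). This proves (16).

*The spaces $\mathcal V_0$ and $\mathcal V_i$.* Let

$$\mathcal V_0=\mathcal X(S^c)\cap V[\Omega\times K],$$

with test region $K\times K$. Restriction to this region is injective by Lemma 4(2). Its rank is thus $k\,\xi(S^c)$, by Lemma 4(4).

For $i\in S$, let

$$\mathcal V_i=\mathcal X(S_i)\cap V[\Omega\times A_i],$$

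with test region $K\times W_i$. Suppose $\chi\in\mathcal V_i$ vanishes on this region. Then its restriction to the rows in $K$ is supported on the columns in $K$. Applying $\rho_K$ to that restriction recovers $\chi$, so $\chi\in V[\Omega\times K]$ by Lemma 4(3). The kernel of restriction to $K\times W_i$ is therefore $\mathcal X(S_i)\cap V[\Omega\times K]$. By Lemma 4(4), the rank is

$$(k+w_i)\,\xi(S_i)-k\,\xi(S_i)=w_i\,\xi(S_i).$$

All these spaces lie in $\mathcal T$ because of their column supports.

*Proof of (17).* List $\mathcal V_0$ first. Then, for $i\in S$ in increasing order, list $\mathcal V_i$ followed by $\mathcal Y_i$. This list is triangular:

- $\mathcal V_0$ vanishes on the rows and on the columns in $W_j$, for every $j\in S$.
- $\mathcal V_i$ vanishes on the rows in $W_j$ for $j\in S$ with $j\ge i$, and on the columns in $W_j$ for $j\ne i$.
- $\mathcal Y_i$ vanishes on $A_{-i}\times A_{-i}$, which contains all later test regions.

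Adding the ranks proves (17). ∎

The case $S=[m]$ of (16) is Gladkov's inequality (3).

### 6.2. Proof of part (a)

Put $q(S)=\xi(S)-g(S)$, which is nonnegative by (16). Put $w=e_1$ and

$$Q=q([m])=k-g([m])=ko-e_2.$$

Let $h(U)=k\,g(U)+e_3(U)$. For $i\notin U$ we have $h(U\cup\{i\})-h(U)=w_i\,g(U)$. Telescoping from $S^c$ to $[m]$ gives

$$k\,g(S^c)+\sum_{i\in S}w_i\,g(S_i)=h([m])-e_3(S^c)=k^2-kQ+e_3-e_3(S^c).$$

So (17) implies

$$q(S)\ge e_3-e_3(S^c)-kQ+\sum_{i\in S}w_i\,q(S_i). \tag{18}$$

Apply (18) with $S=[m]$. Then apply it with $S=[i-1]$, dropping the nonnegative sum. We get

$$(1+k)Q\ge e_3+\sum_iw_i\,q([i-1]),\qquad q([i-1])\ge e_3-e_3(\{i,\dots,m\})-kQ.$$

Combining these,

$$(1+k+kw)\,Q\ \ge\ (1+w)\,e_3-\sum_iw_i\,e_3(\{i,\dots,m\}).$$

This holds for every ordering of the petals. Fix an index $i$ and a set $J$ of three indices. In a uniformly random ordering, $i$ comes first in $J\cup\{i\}$ with probability $\frac13$ if $i\in J$ and $\frac14$ otherwise. So the last sum has average at most $we_3/3$, and

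$$(1+k+kw)\,Q\ \ge\ \big(1+\tfrac23w\big)e_3. \tag{19}$$

It remains to compare (19) with (7). From $(j+1)e_{j+1}\le we_j$ we get $e_j\le6w^{j-3}e_3/j!$ for $j\ge3$. Also $(1+k)_{j-2}\ge(1+k)\,(j-2)!$ for $j\ge3$. Since $w\le1$,

$$\sum_{j\ge3}\frac{e_j}{(1+k)_{j-2}}\le\frac{e_3}{1+k}\Big(1+\frac w8+\frac{w^2}{120}+\frac{w^3}{2880}+\cdots\Big)\le\frac{e_3}{1+k}\Big(1+\frac w7\Big).$$

Since $k\le1-w$, we have $\frac k{1+k}\le\frac{1-w}{2-w}\le\frac12-\frac w4$. Therefore

$$\Big(1+\frac w7\Big)\frac{1+k+kw}{1+k}\le\Big(1+\frac w7\Big)\Big(1+\frac w2-\frac{w^2}4\Big)\le1+\frac{9w}{14}\le1+\frac{2w}3.$$

With (19), these two estimates give

$$Q\ge\sum_{j\ge3}\frac{e_j}{(1+k)_{j-2}}.$$

Reversing the order of the cube exchanges the roles of $K$ and $O$ and keeps the petals. So the same inequality holds with $o$ in place of $k$. This proves (7). ∎

### 6.3. Proof of part (b)

We use induction on $n$; the case $n=1$ is trivial. Let $n\ge2$. By multilinearity and decomposition into level sets, we may assume that each $f_r$ is either the constant $1$ or the indicator of some $A_S$.

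Sahi's branching identity [9, Theorem 6] states that

$$E_n(f_1,\dots,f_{n-1},1)=(n-2)\,E_{n-1}(f_1,\dots,f_{n-1}).$$

This handles the constant function. So assume that $f_r=\mathbf 1_{B_r}$, where each $B_r$ is $K$ together with some petals.

*Enlarging the events.* Suppose a petal $W$ is missing from at least two of the events. By symmetry, assume one of them is $B_n$. The set $J$ of indices $r<n$ for which $B_r$ includes $W$ is then a proper subset of $[n-1]$. Grouping the permutations by the cycle that contains $n$ gives

$$E_n(f_1,\dots,f_{n-1},\mathbf 1_W)=-\mu(W)\sum_{U\subseteq J}|U|!\ E_{n-1-|U|}\big(f_r:r\in[n-1]\setminus U\big).$$

By induction this is at most $0$. So adding $W$ to $B_n$ does not increase $E_n$. Repeating this step, we may assume that every petal is missing from at most one event.

Absorb into $K$ the petals that are missing from no event. For each $r$, merge the petals missing from $B_r$ into one petal, possibly empty. This gives a new sunflower partition $K,W_1,\dots,W_n,O$ in which $B_r=A_{-r}$. From now on, $k$, $o$, $w_r$ and $e_j$ refer to this partition.

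*Computing $E_n$.* Take commuting variables $t_1,\dots,t_n$ with $t_r^2=0$, and put $s=\sum_rt_r$. We have

$$\mathbb E\log\Big(1-\sum_rt_rf_r\Big)=-\sum_{\emptyset\ne U\subseteq[n]}(|U|-1)!\ \mathbb E\prod_{r\in U}t_rf_r.$$

A set $U$ carries $(|U|-1)!$ cycles, so the coefficient of $t_1\cdots t_n$ in the exponential of this expression is $-E_n$. For our events, the exponential equals

$$(1-s)^k\prod_r(1-s+t_r)^{w_r}=(1-s)^{1-o}\prod_r\Big(1+\frac{w_rt_r}{1-s}\Big).$$

The coefficient of a squarefree monomial of degree $l$ in $(1-s)^{-\alpha}$ is $(\alpha)_l$. Hence

$$E_n=-\sum_{j=0}^ne_j\,(j-1+o)_{n-j}=(1+o)_{n-2}\Big(ko-\sum_{j=2}^n\frac{e_j}{(1+o)_{j-2}}\Big),$$

where the terms $j=0,1$ have been combined using $k=1-o-e_1$. The right side is nonnegative by part (a). ∎

## 7. What remains open

For three functions, the remaining task is to replace $\frac14$ by $1$ in (5), or equivalently to replace $\mu(B\cap(A\cup C))$ by $\mu(B)$ in (6). By Theorem 2, in any counterexample each of the three events must occur alone with positive probability. For $n\ge4$ and arbitrary monotone functions, the conjecture also remains open beyond dimension two.
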